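\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\large\bf Uncomputability of Fundamental Limitations in Multi-User Linear Feedback Communication, Estimation, and Feedback Control over Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With one user, the feedback capacity of a finite-order Gaussian channel is attained by a linear code built around a Kalman filter (KF). It coincides with the optimal tradeoffs of an estimation problem and a control problem, and a convex program computes it. We prove that with several users no algorithm computes the corresponding quantity, even approximately. There are a fixed power and a constant $c>0$ such that the linear-feedback sum capacity of a white Gaussian multiple-access channel with $M$ receive antennas cannot be approximated to within $cM$ nats. This holds with rational gains and at most two antennas per user. If the power may vary, twenty users suffice to rule out any constant additive error. The same conclusions hold for the broadcast channel and for the associated estimation and control tradeoffs. The proof shows that a KF code meets a dependence balance bound when certain unitary matrices of order three sum to zero, and that a nearly optimal linear code yields unitary matrices that nearly sum to zero. It then encodes the halting problem in these matrix equations, using $\mathrm{MIP}^*=\mathrm{RE}$. Whether the sum capacity of unrestricted, nonlinear codes is computable is left open.
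\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian channels with noiseless output feedback have been studied mostly through \emph{linear} codes, in which a transmitter sends a message-carrying signal plus a linear function of past outputs. The existing results fall roughly into three groups: 1) \emph{single-user results}, where linear codes are optimal and the capacity can be computed; 2) \emph{multi-user results}, which give formulas for special channels; and 3) \emph{structural results}, which relate linear codes to estimation, to control, and to codes for a dual channel.

The first group begins with Schalkwijk and Kailath \cite{sk}. Cover and Pombra \cite{cp} expressed the feedback capacity with colored noise as a limit of finite-horizon optimizations over linear codes, and Kim \cite{kim} characterized the limit for stationary noise. For state-space noise, Gattami \cite{gattami} reduced it to a finite convex program, and Sabag, Kostina and Hassibi \cite{skh} did so for multi-antenna (MIMO) channels. Fay and Sabag \cite{fs} give an optimal Schalkwijk--Kailath scheme.

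In the second group, Ozarow \cite{ozarow} solved the two-user multiple-access channel (MAC). Jafar and Goldsmith \cite{jg} extended his solution to two users when either the receiver or both transmitters have one antenna. Kramer \cite{kramer} proposed a Fourier-modulated code for any number of equal-power users. Ardestanizadeh, Wigger, Kim and Javidi \cite{awkj} proved that its sum rate is the best among linear codes. Sula, Gastpar and Kramer \cite{sgk} proved that it is the best among all codes, using the dependence balance argument of Hekstra and Willems \cite{hw}.

In the third group, Elia \cite{elia} identified feedback codes with stabilizing controllers; see \cite{af} for the MAC. Liu and Elia \cite{le} showed that an optimal linear code must contain a KF. They deduced that the tradeoff between power and rate is also a tradeoff between prediction and smoothing, and between regulated variance and the Bode integral. They proposed carrying this approach over to multi-user MIMO channels. For those channels, Belhadj Amor, Steinberg and Wigger \cite{bsw} proved that the MAC and the broadcast channel (BC) have the same linear-feedback capacity region, and gave a multi-letter expression for it. Computable expressions have been found only in special cases.

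This paper shows that no computable expression exists in general. The three tradeoffs still coincide for multi-user MIMO channels, but their common value cannot be computed or even approximated. In particular, it is not given by a semidefinite program or a system of Riccati equations of any size computable from the channel. The hard channels are memoryless with white noise, and their capacity without feedback is a convex program. The difficulty therefore comes from the feedback alone.

Capacities have been proved uncomputable before, for example for finite-state channels \cite{epg}. The closest work is that of Wydaeghe \cite{wy}, who treats Gaussian relay networks and interference channels without feedback, for unrestricted codes. Like him we start from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{mip}, and we use the four-answer form of it proved in \cite{wy}. His reduction relies on senders choosing orthogonal subspaces to avoid interference at separate receivers. A MAC has a single receiver, and our matrices arise instead as the state matrices of the encoders. Our upper bound follows the method of \cite{sgk}, and our code is a matrix version of Kramer's. One step of the reduction is modeled on Ji's triangular prism gadget for quantum $3$-coloring \cite{ji}; see also \cite{harris,cm}. The main new steps are the extraction of unitary matrices from an arbitrary nearly optimal linear code, and the encoding of a game in linear equations among such matrices.

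Section \ref{sec:example} gives a motivating example. Section \ref{sec:model} sets up the three problems, and Section \ref{sec:main} states the results. Section \ref{sec:bound} proves an upper bound and constructs a code that attains it. Section \ref{sec:nec} derives a necessary condition for approaching the bound. Section \ref{sec:reduction} carries out the reduction.

\textbf{Notations:} Time starts at $0$, and $y^t:=(y_0,\dots,y_t)$. A prime denotes transpose and a star denotes adjoint. Logarithms are natural, and $\omega:=e^{2\pi \mathrm{i}/3}$. For a random vector, $\|x\|^2:=\E\,x'x$. The Frobenius, trace and operator norms of a matrix are $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_{\mathrm{op}}$. For a matrix made of $n\times n$ blocks, $\|X\|_2^2:=\|X\|_F^2/n$. When a matrix $H$ multiplies such a block matrix, or a signal stacked over $n$ times, it stands for $H\otimes I_n$.

\section{Motivating example: three users and the cube roots of unity}\label{sec:example}

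Consider the complex channel $y_t=u_{0,t}+u_{1,t}+u_{2,t}+N_t$ with unit noise, and fix $\rho\in(0,1)$. In Kramer's code, user $j$ runs the unstable system $x_{j,t+1}=(\omega^j/\rho)x_{j,t}$, whose initial state is its message. It transmits the KF error $x_{j,t}-\E(x_{j,t}|y^{t-1})$. In steady state the sum rate is $3\log(1/\rho)$ per real dimension, and each user has power
\begin{equation}\label{eq:P}
P=\tfrac19(\rho^{-6}-1)(1+\rho^2+\rho^4).
\end{equation}
The right side decreases from $\infty$ to $0$. So every $P>0$ determines one $\rho$, and $\rho\to0$ as $P\to\infty$. From now on $P$ and $\rho$ are always related by (\ref{eq:P}).

At high power the three inputs are nearly equal. Once $y_t$ is observed, the three remaining errors nearly sum to zero. Each user must turn its own error into a later input, and the inputs must agree again. The phases make this possible because $1+\omega+\omega^2=0$.

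A code that handles many channel uses together may replace the phases by unitary matrices. On a vector channel with gain matrices $H_j$, this suggests the condition $\sum_jH_jU_jH_j'=0$ on unitary matrices $U_j$ of unrestricted size. We will make both directions of this suggestion precise.

\section{Channel model and the three tradeoffs}\label{sec:model}

\subsection{The channel and its linear-feedback capacity}

There are $K$ users. User $j$ has $m_j$ antennas and a real $M\times m_j$ gain matrix $H_j$. The output is
\begin{equation}\label{eq:chan}
y_t=\sum_{j=1}^K H_ju_{j,t}+N_t,
\end{equation}
where the $N_t$ are independent $\mathcal N(0,I_M)$. Every user knows $y^{t-1}$ at time $t$. The expected total input power, averaged over time, is at most $P\sum_jm_j$. We write $\Cfb$ for the sum capacity when the messages are independent and the encoders are arbitrary.

A \emph{linear code} of horizon $T$, with $n:=T+1$ channel uses, has the Cover--Pombra form \cite{cp,pc}
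\begin{equation}\label{eq:code}
u_{j,t}=r_{j,t}+\sum_{\tau<t}G_{j,t,\tau}\,y_\tau,\qquad r_{j,t}=\Gamma_{j,t}W_j .
\end{equation}
Here $W_1,\dots,W_K$ are independent standard Gaussian vectors of any finite dimensions, independent of the noise, and the matrices $G_{j,t,\tau}$, $\Gamma_{j,t}$ are arbitrary. With $W:=(W_1,\dots,W_K)$, the rate of the code is $I(W;y^T)/n$.

\begin{definition}
The \emph{linear-feedback sum capacity} $\Clin$ is the supremum of the rates of linear codes, over all horizons, subject to the power constraint.
\end{definition}

This agrees with the operational definition of \cite{awkj,bsw}, where $r_j^T$ is an arbitrary function of message $j$. Indeed, Fano's inequality bounds the sum rate by $(h(y^T)-h(N^T))/n+o(1)$. Replacing each $r_j^T$ by a centered Gaussian vector of the same covariance neither lowers this bound nor raises the power. Conversely, an outer random code achieves the rate of any linear code.

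\subsection{The KF and the estimation and control problems}

The next statement is the multi-user form of Propositions 1--3 of \cite{le}. Let $\bar y_t:=\sum_jH_jr_{j,t}+N_t$, and let $V_t$ be the covariance of its innovation.

\begin{prop}\label{prop:kf}
Fix the matrices $\Gamma_{j,t}$.

i) For all feedback gains,
\begin{equation}\label{eq:three}
I(W;y^T)=-\tfrac12\log\det\Cov(W|\bar y^T)=\tfrac12\sum_{t=0}^T\log\det V_t=\tfrac12\log\det\Cov(y^T).
\end{equation}

ii) The power of every antenna is minimized by $u_{j,t}=r_{j,t}-\E(r_{j,t}|\bar y^{t-1})$. With this choice $y_t$ is the innovation of $\bar y_t$.
\end{prop}

\pf The vector $y^T$ is the image of $\bar y^T$ under a block lower triangular matrix with identity diagonal. The two processes therefore determine each other causally, and their covariances have the same determinant. This gives i). The feedback term in (\ref{eq:code}) ranges over all linear functions of $\bar y^{t-1}$, which gives ii). \epf

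We henceforth take every linear code in the KF form ii). The proposition gives $\Clin$ two more meanings.

\emph{Estimation:} Independent Gaussian sources $r_j$ are observed through $\bar y$. Then $\Clin$ is the fastest decay rate of the smoothing error $(\det\Cov(W|\bar y^T))^{1/2}$ that is compatible with an average one-step prediction error of at most $P\sum_jm_j$.

\emph{Control:} Decoupled plants $x_{j,t+1}=A_{j,t}x_{j,t}+v_{j,t}$ have independent Gaussian initial states and regulated outputs $u_{j,t}=C_{j,t}x_{j,t}$. A linear controller chooses the $v_{j,t}$, at no cost, from the measurements $y^t$ of (\ref{eq:chan}). Then $\Clin$ is the largest Bode sum $\frac1{2n}\log\det\Cov(y^T)$, over all such plants and controllers, that is compatible with a regulated variance of at most $P\sum_jm_j$.

\section{Main results}\label{sec:main}

\begin{definition}\label{def:frame}
A \emph{frame} is a channel $H=(H_1,\dots,H_K)$ with
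\[
H_j'H_j=I\ \text{ for all } j,\qquad \sum_jH_jH_j'=3I_M .
\]
Thus $\sum_jm_j=3M$. For a frame we put $C^*:=3M\log(1/\rho)$.
\end{definition}

\begin{theorem}\label{thm:main}
There are a constant $P_0$, a positive function $c(P)$, and an algorithm that maps each Turing machine to a frame with rational entries and all $m_j\le2$, such that:

i) If the machine halts, then $\Clin=\Cfb=C^*$ for every $P>0$.

ii) If the machine does not halt, then $\Clin\le C^*-c(P)M$ for every $P\ge P_0$.
\end{theorem}

\begin{theorem}\label{thm:twenty}
For no constant $c$ is there an algorithm that, given a rational frame with $K=20$ users and a rational $P$, returns a number within $c$ of $\Clin$.
\end{theorem}

\begin{remark}\rm
Our upper bounds use only the total power constraint, while our codes use power at most $P$ on each antenna. Both theorems therefore also hold under per-user constraints $m_jP$ and under per-antenna constraints $P$.
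\end{remark}

\begin{coro}\label{cor:main}
Fix a rational $P\ge P_0$, and consider rational frames with all $m_j\le2$.

i) No algorithm approximates $\Clin$ to within $c(P)M/3$. The same holds for the estimation and control tradeoffs of Section \ref{sec:model}.

ii) The same holds for the linear-feedback sum capacity of the BC with gain matrices $H_j'$, independent unit noises, and total power $3MP$.

iii) No computable function of the frame bounds the horizon that a linear code needs in order to come within $c(P)M/4$ of $\Clin$.
\end{coro}

\pf The number $C^*$ is computable, so such an approximation would separate the two cases of Theorem \ref{thm:main}. This proves i). By \cite{bsw}, for any number of users, a MAC and the BC with transposed gain matrices and independent unit noises have the same linear-feedback capacity region under the same total power. This proves ii). For a fixed horizon, the largest value of $\det\Cov(y^T)$ is the supremum of a semialgebraic function of the covariances of the $r_j^T$ and the feedback gains, over a semialgebraic set. It is computable by real quantifier elimination, so iii) follows from i). \epf

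The proofs are organized around the following notions.

\begin{definition}\label{def:bal}
Let $H$ be a frame and $\calA$ a unital $C^*$-algebra. A \emph{balancing} in $\calA$ is a family of unitaries $U_j\in M_{m_j}(\calA)$ with
\begin{equation}\label{eq:bal}
\sum_jH_jU_jH_j'=0 .
\end{equation}
A \emph{coloring} is a balancing in some $M_n(\mathbb C)$ with $U_j^3=I$ for all $j$. The \emph{imbalance} of $H$ is
\[
b(H):=\inf\frac1M\Big\|\sum_jH_jU_jH_j'\Big\|_2^2,
\]
where the infimum is over all $n$ and all unitary matrices $U_j$ of size $m_jn$.
\end{definition}

\section{An upper bound and a KF code that attains it}\label{sec:bound}

\subsection{The upper bound}

Fix a frame, and let $\Pi_j:=H_jH_j'$. Define
\[
q:=1-\rho^2,\qquad s^*:=3\log\frac1\rho,\qquad a:=\frac{3\rho^3}{1+\rho^2+\rho^4},\qquad \lambda:=\frac{2a\cosh s^*}{\rho^2}=\frac{3(1+\rho^6)}{\rho^2+\rho^4+\rho^6}.
\]
Then $\lambda>1$, $a^2P=q$, $2a\sinh s^*=3q$ and $C^*=Ms^*$. Let
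\[
\psi(s):=\sinh s-\sinh s^*-(s-s^*)\cosh s^*,\qquad \Phi^*:=2(1-\lambda)C^*+3Mq/\rho^2 .
\]
By strict convexity, $\psi(s)>0$ for all $s\ge0$ other than $s^*$.

\begin{lemma}\label{lem:step}
Let $W_1,\dots,W_K$ be centered and jointly Gaussian, possibly dependent. Let $u_j$ be a linear function of $W_j$, and let $y=\sum_jH_ju_j+N$ with $N\sim\mathcal N(0,I)$ independent of $W$. Let $V=\Cov(y)$ have eigenvalues $e^{2s_1},\dots,e^{2s_M}$, and put
\[
\nu:=V^{-1/2}y,\qquad z_j:=\E(\nu|W_j),\qquad Q_j:=\Cov(z_j),\qquad S_j:=H_j'Q_jH_j .
\]
Then
\begin{equation}\label{eq:step}
2\sum_jI(W_j;y)-2\lambda I(W;y)+\frac{a^2}{\rho^2}\sum_j\|u_j\|^2\ \ge\ \Phi^*+\delta,
\end{equation}
where
\[
\delta:=\sum_j\Big(\|(I-\Pi_j)z_j\|^2+\tfrac12\|S_j-qI\|_F^2+\rho^{-2}\|H_j'z_j-au_j\|^2\Big)+\frac{4a}{\rho^2}\sum_i\psi(s_i).
\]
\end{lemma}

\pf We have $s_i\ge0$, $I(W;y)=\sum_is_i$ and $2I(W_j;y)=-\log\det(I-Q_j)$. Apply Fischer's inequality to the range of $\Pi_j$ and its complement, and use $-\log(1-x)\ge x$ on the complement. This gives
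\[
2I(W_j;y)\ge-\log\det(I-S_j)+\|(I-\Pi_j)z_j\|^2 .
\]
The second derivative of $-\log(1-x)$ is at least $1$ on $[0,1)$. Expanding at $x=q$,
\[
-\log\det(I-S_j)\ge2m_j\log(1/\rho)+\rho^{-2}(\tr S_j-m_jq)+\tfrac12\|S_j-qI\|_F^2 .
\]
Since $u_j$ is a function of $W_j$,
\[
\tr S_j=\|H_j'z_j\|^2=\|H_j'z_j-au_j\|^2+2a\,\E\,\nu'H_ju_j-a^2\|u_j\|^2 .
\]
Finally, $\sum_j\E\,\nu'H_ju_j=\E\,\nu'(y-N)=\tr(V^{1/2}-V^{-1/2})=2\sum_i\sinh s_i$. Hence
\[
2a\sum_j\E\,\nu'H_ju_j=6Mq+2\lambda\rho^2\big(I(W;y)-C^*\big)+4a\sum_i\psi(s_i).
\]
Summing over $j$ and using $\sum_jm_j=3M$ gives (\ref{eq:step}). \epf

\begin{prop}\label{prop:upper}
For every frame, $\Clin\le\Cfb\le C^*$. Moreover, every linear code of rate $R$ satisfies
\begin{equation}\label{eq:deficit}
\sum_{t=0}^T\delta_t+2D\ \le\ 2(\lambda-1)\,n\,(C^*-R).
\end{equation}
Here $\delta_t$ is the quantity in Lemma \ref{lem:step} for the errors $W_j-\E(W_j|y^{t-1})$ and the inputs $u_{j,t}$, and
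\[
D:=I(W;y^T)-\sum_jI(W_j;y^T)\ge0 .
\]
\end{prop}

\begin{remark}\rm
Because the $W_j$ are independent, $D$ equals their total correlation given $y^T$, that is, the divergence of their conditional joint law from the product of its marginals. The inequality $D\ge0$ is the dependence balance constraint \cite{hw,sgk}.
\end{remark}

\pf In the KF form, $u_{j,t}$ is a linear function of $W_j-\E(W_j|y^{t-1})$, and these errors and $y_t$ are jointly independent of $y^{t-1}$. Sum (\ref{eq:step}) over $t$, using the chain rule and the power constraint. This gives
\[
2(nR-D)-2\lambda nR+3nMq/\rho^2\ge n\Phi^*+\sum_t\delta_t,
\]
which is (\ref{eq:deficit}). The bound $\Cfb\le C^*$ is proved in Appendix \ref{app:fb}. \epf

\subsection{The code}

\begin{prop}\label{prop:code}
If a frame has a coloring, then $\Clin=\Cfb=C^*$ for every $P$. The rate $C^*$ is approached with power at most $P$ on each antenna.
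\end{prop}

\pf Let the coloring be in $M_\ell(\mathbb C)$. Group $2\ell$ real channel uses into one use of a complex channel with unit complex noise and matrix $\mathcal H:=[H_1\ \cdots\ H_K]\otimes I_\ell$. Let $U:=\diag(U_1,\dots,U_K)$. Then $\mathcal H\mathcal H^*=3I$ and $\mathcal HU\mathcal H^*=0$. Taking adjoints gives $\mathcal HU^2\mathcal H^*=0$. Hence
\[
\Omega_i:=\tfrac13U^i\mathcal H^*\mathcal HU^{-i},\qquad i\in\mathbb Z_3,
\]
are mutually orthogonal projections of rank $M\ell$, and so they sum to $I$. Each has diagonal blocks $I/3$ with respect to the users.

Let user $j$ run $x_{j,t+1}=\rho^{-1}U_jx_{j,t}$ from an independent, circularly symmetric white Gaussian initial state, and send $x_{j,t}-\E(x_{j,t}|y^{t-1})$. Over the reals this is a linear code. The inverse $J_t$ of the joint error covariance obeys
\[
J_{t+1}=\rho^2U(J_t+3\Omega_0)U^* .
\]
Starting from a multiple of $I$, it has the form $J_t=\sum_iJ_{t,i}\Omega_i$, where
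\[
J_{t+1,1}=\rho^2(J_{t,0}+3),\qquad J_{t+1,2}=\rho^2J_{t,1},\qquad J_{t+1,0}=\rho^2J_{t,2}.
\]
This recursion is a monotone contraction with fixed point
\[
(J_{\infty,0},J_{\infty,1},J_{\infty,2})=\frac{3}{1-\rho^6}\,(\rho^6,\rho^2,\rho^4).
\]
Start from $J_0=J_{\infty,1}I$. Then $J_{t,i}\ge J_{\infty,i}$ at all times, so each antenna has power $\frac13\sum_iJ_{t,i}^{-1}\le P$ by (\ref{eq:P}). The innovation covariance is $(1+3/J_{t,0})I$, which tends to $\rho^{-6}I$. The rate per real channel use therefore tends to $M\ell\log(\rho^{-6})/(2\ell)=C^*$. Proposition \ref{prop:upper} completes the proof. \epf

\section{A necessary condition for the optimality of a linear code}\label{sec:nec}

We now show that a linear code close to $C^*$ contains an approximate solution of (\ref{eq:bal}). The code may be time-varying and may have any horizon and dimension.

\begin{prop}\label{prop:nec}
For each $P$ there is $c(P)>0$ such that every frame with $b(H)>50\rho$ satisfies $\Clin\le C^*-c(P)M$.
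\end{prop}

\begin{remark}\rm
The unitary matrices are obtained by comparing two KFs, one that knows only the past outputs and one that also knows message $j$. The matrix $U_j$ is essentially the correlation between their innovation sequences.
\end{remark}

\pf Take a linear code of rate at least $C^*-\epsilon M$. In this proof $o(1)$ denotes a quantity that tends to $0$ as $\epsilon\to0$ with $\rho$ fixed, uniformly over frames, horizons and codes. By (\ref{eq:deficit}), both $\sum_t\delta_t$ and $D$ are $o(1)nM$.

Let $\nu,z_j,u_j,N$ denote the vectors of Lemma \ref{lem:step} stacked over $t=0,\dots,T$. Let $V,Q_j,S_j$ denote the corresponding block diagonal matrices. The outputs of a KF code are independent over time, so $\nu$ is a standard Gaussian vector, and it determines $y^T$. Put
\[
\iota_j:=\nu-z_j,\qquad\text{that is,}\qquad \iota_{j,t}=\nu_t-\E(\nu_t|W_j,y^{t-1}).
\]
These are innovations, so they are uncorrelated over time and $\Cov(\iota_j)=I-Q_j\preceq I$. Define
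\[
B_j:=\E\,\iota_j\nu',\qquad \Theta_j:=\rho^{-1}H_j'B_jH_j,\qquad X_j:=H_j'B_j(I-\Pi_j).
\]
Thus $H_j'B_j=\rho\,\Theta_jH_j'+X_j$, and $\Theta_j$ is square of size $m_jn$.

\emph{Step 1: The $X_j$ are small.} Since $\nu=\iota_j+z_j$ and $H_j'(I-\Pi_j)=0$,
\[
X_j=-H_j'Q_j(I-\Pi_j)+H_j'\,\E\,\iota_jz_j'(I-\Pi_j).
\]
Each term has Frobenius norm at most $\|(I-\Pi_j)z_j\|$. For the first this follows from $Q_j^2\preceq Q_j$, and for the second from $\Cov(\iota_j)\preceq I$. Hence
\begin{equation}\label{eq:X}
\sum_j\|X_j\|_F^2=o(1)nM .
\end{equation}

\emph{Step 2: The $\Theta_j$ nearly satisfy (\ref{eq:bal}).} Let $\xi:=\sum_jH_j(H_j'z_j-au_j)$. The matrix $[H_1\ \cdots\ H_K]$ has norm $\sqrt3$, so $\|\xi\|^2=o(1)nM$. From $\sum_j\Pi_j=3I$ and $\sum_jH_ju_j=V^{1/2}\nu-N$ we obtain
\begin{equation}\label{eq:rel}
\sum_j\Pi_j\iota_j=(3I-aV^{1/2})\nu+aN-\xi .
\end{equation}
Correlating with $\nu$,
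\begin{equation}\label{eq:rel2}
\rho\sum_jH_j\Theta_jH_j'=(3I-aV^{1/2})+a\,\E N\nu'-\E\,\xi\nu'-\sum_jH_jX_j .
\end{equation}
The last two terms have squared Frobenius norm $o(1)nM$, and hence trace norm $o(1)nM$. Also $\|\E N\nu'\|_{\mathrm{op}}\le1$.

The function $\psi$ is continuous, vanishes on $[0,\infty)$ only at $s^*$, and grows like $e^s/2$. So for each $\eta>0$ there is $C_\eta$ with $|e^s-\rho^{-3}|\le\eta+C_\eta\psi(s)$ for all $s\ge0$. It follows that $\|V^{1/2}-\rho^{-3}I\|_1=o(1)nM$. Since $0\le3-a\rho^{-3}\le3\rho^2$ and $a\le3\rho^3$, equation (\ref{eq:rel2}) gives
\begin{equation}\label{eq:sum}
\Big\|\sum_jH_j\Theta_jH_j'\Big\|_1\le(6\rho+o(1))\,nM .
\end{equation}

\emph{Step 3: The $\Theta_j$ are nearly orthogonal.} Let
\[
w_j:=H_j'\big(\iota_j-\E(\iota_j|y^T)\big)=H_j'(\iota_j-B_j\nu).
\]
Its covariance is $I-S_j-\rho^2\Theta_j\Theta_j'-X_jX_j'\preceq I$. Equivalently,
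\begin{equation}\label{eq:orth}
\rho^2(I-\Theta_j\Theta_j')=(S_j-qI)+X_jX_j'+\Cov(w_j).
\end{equation}
Subtracting from (\ref{eq:rel}) its conditional mean given $y^T$, we find
\begin{equation}\label{eq:wsum}
\Big\|\sum_jH_jw_j\Big\|^2\le(a^2+o(1))\,nM .
\end{equation}

We next bound the $w_j$ individually. Write $w_j=L_j\hat w_j$, where $L_j$ is a contraction and $\hat w_j$ is a standard Gaussian vector, of dimension at most $m_jn$, that is a linear function of $w_j$. Let $\Lambda$ be the joint covariance of the $\hat w_j$, with eigenvalues $\mu_i$. Since $\iota_j$ is linear in $(W_j,y^T)$, the vector $\hat w_j$ is a linear function of $W_j-\E(W_j|y^T)$. These errors have total correlation $D$. By data processing, and because $\Lambda$ has identity diagonal blocks,
\[
\sum_i(\mu_i-1-\log\mu_i)=-\log\det\Lambda\le2D .
\]
For $\mu\le1$ we have $\mu-1-\log\mu\ge(1-\mu)^2/2$. So the positive part of $I-\Lambda$ has trace at most $\sqrt{12nMD}=o(1)nM$.

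Now $\|\sum_jH_jw_j\|^2=\tr(\Xi\Lambda)$, where $\Xi$ is the Gram matrix of the columns of $[H_1L_1\ \cdots\ H_KL_K]$. It satisfies $0\preceq\Xi\preceq3I$ and $\tr\Xi=\sum_j\|w_j\|^2$. Therefore
\[
\sum_j\|w_j\|^2=\tr(\Xi\Lambda)+\tr\big(\Xi(I-\Lambda)\big)\le(a^2+o(1))\,nM
\]
by (\ref{eq:wsum}). Also $\sum_j\|S_j-qI\|_1=o(1)nM$ by Cauchy--Schwarz. With (\ref{eq:X}) and (\ref{eq:orth}), this gives
\[
\sum_j\|I-\Theta_j\Theta_j'\|_1\le(9\rho^4+o(1))\,nM .
\]

\emph{Step 4: Rounding.} Let $U_j$ be an orthogonal polar factor of $\Theta_j$. Since $|1-\sigma|\le|1-\sigma^2|$ for every singular value $\sigma$, we have $\|\Theta_j-U_j\|_1\le\|I-\Theta_j\Theta_j'\|_1$. By (\ref{eq:sum}) and Step 3, the matrix $\mathcal F:=\sum_jH_jU_jH_j'$ satisfies $\|\mathcal F\|_1\le(15\rho+o(1))nM$. Also $\|\mathcal F\|_{\mathrm{op}}\le3$, so
\[
b(H)\le\frac{\|\mathcal F\|_F^2}{nM}\le45\rho+o(1).
\]
Choose $\epsilon=c(P)$ so small that the last $o(1)$ is at most $5\rho$. If $b(H)>50\rho$, then no linear code has rate $C^*-c(P)M$ or more. \epf

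\section{From Turing machines to channels}\label{sec:reduction}

It remains to build frames that have a coloring if a given machine halts, and have imbalance bounded below if it does not.

\subsection{Games}

A \emph{measurement} is a list of four orthogonal projections in $M_n(\mathbb C)$ with sum $I$. A \emph{test} consists of two questions $x\ne x'$ and a set of forbidden pairs $(k,k')\in\{1,\dots,4\}^2$. A \emph{strategy} assigns to each question $x$ a measurement $(E_{x,k})_k$, all of the same size $n$. Its \emph{loss} on a test is
\[
\sum_{(k,k')\text{ forbidden}}\tfrac1n\tr(E_{x,k}E_{x',k'})=\sum_{(k,k')\text{ forbidden}}\|E_{x,k}E_{x',k'}\|_2^2 .
\]
We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{mip} in the following form. The questions of the two players are regarded as distinct.

\begin{prop}[{\cite[Lemma 6]{wy}}]\label{prop:mip}
From a Turing machine one can compute a finite nonempty list of tests with the following properties. If the machine halts, some strategy has loss $0$ on every test. Otherwise every strategy, of every size, has average loss at least $10^{-4}$ over the list.
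\end{prop}

Bounded answer sets were obtained earlier in \cite{dong}; see also \cite{cm}.

For each test, write the following equations in variables that stand for projections. For each of its two questions, say $x$, write
\[
E_{x,1}+E_{x,2}=A,\qquad E_{x,3}+E_{x,4}=A',\qquad A+A'=1,
\]
with new variables $A,A'$. For each forbidden pair write $E_{x,k}+E_{x',k'}=C$ with a new variable $C$. The sum of two projections is a projection exactly when their product is zero. So these equations say that the two lists are measurements and that the forbidden products vanish.

Complete each equation to a \emph{pair} of the form
\begin{equation}\label{eq:pair}
A+E=1,\qquad B+E=C .
\end{equation}
If the equation is of the second kind, take a new variable $A$. If it is of the first kind, take $B=A$ and a new variable $C$. This adds no restriction, and each test has at most $22$ pairs.

\subsection{Linear equations among unitaries}

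We translate the pairs into linear equations, called \emph{cells}, in unknown unitaries, called \emph{symbols}. Indices $i$ are taken in $\mathbb Z_3$. Let
\[
O:=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.
\]
Each test has the cell
\begin{equation}\label{c1}
R_0+R_1+R_2=0 .
\end{equation}
For each of its variables $E$ it has symbols $F_i=F_i^E$ and, for all $i$, the cells
\begin{gather}
F_0+F_1+F_2=0,\qquad F_i+R_i+Z_i=0,\label{c2}\\
\begin{pmatrix}F_i&0\\0&R_{i+1}\end{pmatrix}+O\begin{pmatrix}F_{i+1}&0\\0&R_i\end{pmatrix}O'+\Psi_i=0 .\label{c3}
\end{gather}
For each of its pairs (\ref{eq:pair}) it has the two cells
\begin{equation}\label{c4}
F_0^A+F_1^B+Z=0,\qquad F_1^C+F_2^E+Z=0 .
\end{equation}
The symbols $Z_i,\Psi_i$ are new for each variable, and $Z$ is new for each pair. The $\Psi_i$ are unitaries in $M_2(\calA)$. All other symbols are unitaries in $\calA$ and are called \emph{scalar}. Different tests share only the $R_i$ and the symbols $F_i^E$ of the variables $E=E_{x,k}$.

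\begin{lemma}\label{lem:algebra}
i) If projections in $M_n(\mathbb C)$ satisfy all the pairs, then all the cells have a solution in $M_n(\mathbb C)$ in which every symbol has cube $1$.

ii) If the cells of a test are satisfied in a unital $C^*$-algebra, then the elements
\begin{equation}\label{eq:hatE}
\hat E:=\tfrac13(F_0^E-R_2)^*(F_0^E-R_2)
\end{equation}
are projections that satisfy all the pairs of that test.
\end{lemma}

\pf i) Put
\[
R_i=\omega^i,\qquad F_i^E=\omega^{i+1}E+\omega^{i-1}(1-E),\qquad Z_i=\omega^{i-1}E+\omega^{i+1}(1-E).
\]
Then (\ref{c1}) and (\ref{c2}) hold. In (\ref{c3}), on the range of $E$ the first matrix is $\omega^{i+1}I$ and the second has eigenvalues $\omega^{i+2},\omega^i$. On the kernel of $E$ the second is $\omega^iI$ and the first has eigenvalues $\omega^{i-1},\omega^{i+1}$. So the negative of their sum is a unitary with cube $1$.

In (\ref{c4}), the space splits into the parts where $(B,E)$ equals $(1,0)$, $(0,1)$ and $(0,0)$. On these parts both cells hold with $Z=1$, $\omega$ and $\omega^2$, respectively.

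ii) If $X$, $Y$ and $X+Y$ are unitary, then
\begin{equation}\label{eq:adj}
X^*Y+Y^*X=-1=XY^*+YX^* .
\end{equation}
So (\ref{eq:adj}) holds for any two terms of a cell. Fix a variable, and put
\[
\alpha_i:=F_i-R_{i+1},\qquad\beta_i:=F_i-R_{i-1},\qquad\Delta_i:=\beta_i-\alpha_i=R_{i+1}-R_{i-1}.
\]
Each of these three families sums to zero, and $\Delta_i^*\Delta_i=\Delta_i\Delta_i^*=3$.

The off-diagonal entries of the second matrix in (\ref{c3}) equal $\frac{12}{25}\beta_{i+1}$. The $(1,2)$ entries of (\ref{eq:adj}) for the first two terms of (\ref{c3}) therefore give
\[
F_i^*\beta_{i+1}+\beta_{i+1}^*R_{i+1}=0,\qquad F_i\beta_{i+1}^*+\beta_{i+1}R_{i+1}^*=0 .
\]
Subtracting (\ref{eq:adj}) for $(F_i,R_i)$ from (\ref{eq:adj}) for $(F_i,F_{i+1})$ gives the same two identities with $F_i$ in place of $R_{i+1}$. Taking differences,
\begin{equation}\label{eq:twist}
\beta_{i+1}^*\alpha_i=0,\qquad\alpha_i\beta_{i+1}^*=0 .
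\end{equation}

Let $g_i:=\beta_i^*\alpha_i$. By (\ref{eq:twist}) and $\sum_k\beta_k=0$ we have $g_i=-\beta_{i-1}^*\alpha_i$. By (\ref{eq:twist}) and $\sum_k\alpha_k=0$ we have $g_{i-1}=-\beta_{i-1}^*\alpha_i$. So all the $g_i$ equal one element $g$, and
\[
g^2=\beta_i^*(\alpha_i\beta_{i+1}^*)\alpha_{i+1}=0 .
\]
Using $R_{i+1}+R_{i-1}=-R_i$ and (\ref{eq:adj}),
\[
g+g^*=2+(F_i^*R_i+R_i^*F_i)+(R_{i-1}^*R_{i+1}+R_{i+1}^*R_{i-1})=0 .
\]
Hence $g^*g=-g^2=0$, and $g=0$.

It follows that $e_i:=\Delta_i^{-1}\beta_i=\frac13\Delta_i^*\beta_i=\frac13\beta_i^*\beta_i$ is self-adjoint. Also $\alpha_i=\Delta_i(e_i-1)$, so $3e_i(e_i-1)=g=0$ and $e_i$ is a projection. The second identity in (\ref{eq:twist}) gives $e_{i+1}\le e_i$ for every $i$. Thus all $e_i$ equal $e_0=\hat E$, and
\begin{equation}\label{eq:F}
F_i^E=R_{i-1}+\Delta_i\hat E .
\end{equation}

Let $\Upsilon:=\frac13\Delta_1^*\Delta_0$, a unitary that does not depend on the variable. From $\Delta_0+\Delta_1=-\Delta_2$ we get $\Upsilon+\Upsilon^*=-1$, and hence $(\Upsilon-\Upsilon^*)^2=-3$. The first identity in (\ref{eq:twist}) gives $\hat E\Upsilon(1-\hat E)=0$. Since $\Upsilon^*=-1-\Upsilon$, the same holds with $\Upsilon^*$ in place of $\Upsilon$. So $\hat E$ commutes with $\Upsilon$.

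Finally, subtract the two cells (\ref{c4}) and insert (\ref{eq:F}). This gives
\[
\Delta_0X+\Delta_1Y=0,\qquad X:=\hat A+\hat E-1,\quad Y:=\hat B+\hat E-\hat C .
\]
Thus $\Upsilon X=-Y$ is self-adjoint. As $X$ is self-adjoint and commutes with $\Upsilon$, we get $(\Upsilon-\Upsilon^*)X=0$. So $X=0$ and $Y=0$. \epf

For an assignment of unitary matrices to the symbols, the \emph{defect} of a cell is the squared $\|\cdot\|_2$ norm of its left side.

\begin{lemma}\label{lem:robust}
There is an absolute constant $\kappa>0$ with the following property. If the machine does not halt, then for every $n$ and every assignment of unitaries over $M_n(\mathbb C)$, the total defect of all cells is at least $\kappa$ times the number of tests.
\end{lemma}

\pf We first claim that for each $\eta>0$ there is $\gamma>0$ such that, whenever the cells of one test have total defect at most $\gamma$:
\begin{itemize}
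\item for both of its questions, the list $(\hat E_{x,k})_k$ from (\ref{eq:hatE}) is within $\eta$ of a measurement, entry by entry in $\|\cdot\|_2$;
\item $\|\hat E_{x,k}\hat E_{x',k'}\|_2\le\eta$ for each forbidden pair.
\end{itemize}
There are finitely many sets of forbidden pairs, so it suffices to treat one. If the claim fails, take a sequence of counterexamples with defects tending to $0$. Form the tracial ultraproduct of the matrix algebras, that is, the bounded sequences modulo those whose $\|\cdot\|_2$ norm tends to $0$ along a free ultrafilter. In this $C^*$-algebra the cells hold exactly. By Lemma \ref{lem:algebra} ii), the two lists consist of projections with sum $1$, and the forbidden products vanish. A finite family of projections with sum $1$ in a tracial ultraproduct is represented by a sequence of such families of matrices (see, e.g., \cite{kps}). This contradicts the choice of the sequence and proves the claim.

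Given an assignment, choose for each question $x$ a measurement $(E_{x,k})_k$ nearest to $(\hat E_{x,k})_k$. This is one strategy for all the tests, because $\hat E_{x,k}$ involves only shared symbols. We have $\|\hat E\|_{\mathrm{op}}\le4/3$. So on a test of defect at most $\gamma$, each forbidden product has $\|E_{x,k}E_{x',k'}\|_2\le4\eta$, and the loss is at most $256\eta^2$. On any test the loss is at most $1$.

Choose $\eta$ with $256\eta^2\le10^{-4}/2$, and put $\kappa:=10^{-4}\gamma/2$. If the average defect per test were less than $\kappa$, the fraction of tests with defect above $\gamma$ would be less than $10^{-4}/2$. The average loss would then be less than $10^{-4}$, contrary to Proposition \ref{prop:mip}. \epf

\subsection{The channel}\label{sub:channel}

Give each cell its own receive antennas, two for a cell (\ref{c3}) and one for any other. Let $M_0$ be their total number. Attach a unit vector to each occurrence of a scalar symbol, as follows. In a one-antenna cell it is the vector of that antenna. In (\ref{c3}), the symbols of the first term get the two standard basis vectors of the cell, and those of the second term get the columns of $O$. Each $\Psi_i$ becomes a two-antenna user whose gain matrix is the identity on its cell.

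The projections onto all these vectors, together with those of the $\Psi_i$, sum to $3I$. If each projection is multiplied by its symbol, the sum is the block diagonal matrix of the left sides of the cells. The users must now force all occurrences of a symbol to take the same value.

Let a scalar symbol have $d$ occurrences. They lie in different cells, so their vectors are orthonormal. Let $L$ be the least power of $4$ with $L\ge2d$, so that $L<8d$. Add $L-d$ new \emph{filler} antennas for this symbol. Apply a normalized Hadamard matrix, with rational entries $\pm L^{-1/2}$, to the $d$ occurrence vectors and the $L-d$ filler vectors. This gives an orthonormal basis $h_1,\dots,h_L$ of their span. Make each $h_k$ a single-antenna user. On each filler antenna add two more single-antenna users that have unit gain there and zero gain elsewhere.

The result is a rational frame $H$ with all $m_j\le2$. There are at most $3M_0$ occurrences, so $M\le22M_0$. In turn, $M_0$ is at most an absolute constant times the number of tests.

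\begin{prop}\label{prop:frame}
There is an absolute constant $b_0>0$ such that this frame has a coloring if the machine halts, and has $b(H)\ge b_0$ if it does not.
\end{prop}

\pf Suppose the machine halts. By Proposition \ref{prop:mip} and Lemma \ref{lem:algebra} i), the cells have a matrix solution with all cubes equal to $1$. If a scalar symbol has value $U$, give $U$ to each of its users $h_k$. Give $\omega U$ and $\omega^2U$ to the two extra users on each of its fillers, and give each $\Psi_i$ its own value. Then the left side of (\ref{eq:bal}) is block diagonal, and it vanishes on every cell and every filler.

Suppose the machine does not halt. Take any unitary matrices $U_j$, and let $\mathcal F:=\sum_jH_jU_jH_j'$. Consider a scalar symbol whose users have unitaries $U_1,\dots,U_L$ with mean $\bar U$. Let $f$ be one of its filler vectors, and let $U^{(1)},U^{(2)}$ belong to the two extra users there. Since $\sum_k(h_k'f)h_k=f$, the block column of $\mathcal F$ at $f$ is
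\[
\sum_k(h_k'f)\,h_k\otimes(U_k-\bar U)\ +\ f\otimes\big(\bar U+U^{(1)}+U^{(2)}\big).
\]
Because $(h_k'f)^2=1/L$, the first sum has no component along $f$, and its squared norm is $\frac1L\sum_k\|U_k-\bar U\|_2^2$. The symbol has at least $L/2$ fillers. Summing over all fillers of all symbols,
\[
\sum_{\text{symbols}}\ \sum_k\|U_k-\bar U\|_2^2\le2\|\mathcal F\|_2^2 .
\]

Assign to each scalar symbol the one among its $U_k$ that is nearest to $\bar U$, and give this value to all of its $L$ users. The sum of the squared changes is at most twice the left side above, hence at most $4\|\mathcal F\|_2^2$. Since $[H_1\ \cdots\ H_K]$ has norm $\sqrt3$, the matrix $\mathcal F$ changes by at most $6\|\mathcal F\|_2$. The left sides of the cells are diagonal blocks of the new matrix. So the total defect is at most $49\|\mathcal F\|_2^2$. By Lemma \ref{lem:robust}, $\|\mathcal F\|_2^2$ is at least $\kappa/49$ times the number of tests, which is at least an absolute constant times $M$. \epf

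\noindent\textbf{Proof of Theorem \ref{thm:main}: } Use the frame just constructed. If the machine halts, Propositions \ref{prop:frame} and \ref{prop:code} give i). Choose $P_0$ so large that $50\rho<b_0$ for all $P\ge P_0$. If the machine does not halt, Propositions \ref{prop:frame} and \ref{prop:nec} give ii). \epf

Theorem \ref{thm:twenty} uses the same cells with a different way of tying the occurrences together. Its proof is in Appendix \ref{app:twenty}.

\section{Conclusions and future work}

For multi-user MIMO Gaussian channels, the KF still turns linear feedback communication, estimation and cheap control into one optimization problem. We proved that the value of this problem cannot be approximated by any algorithm, already at one fixed power and with at most two antennas per user. Optimal encoders may need state matrices that solve a system of noncommutative equations, and the size of a solution has no computable bound. We also obtained the exact sum capacity, over all codes, of every frame that has a coloring.

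We have not proved that $\Cfb$ itself is uncomputable. Step 3 in the proof of Proposition \ref{prop:nec}, in particular, uses the Gaussian posterior of a linear code, and we do not know whether nonlinear codes can reach $C^*$ on a frame of large imbalance. Our results show that either $\Cfb$ is uncomputable or nonlinear codes beat all linear codes on some frames. It also remains open whether $\Clin$ is computable when every user has one antenna, and how far the number twenty can be lowered.

\appendices

\section{The upper bound for arbitrary codes}\label{app:fb}

We use the doubling argument of Geng and Nair \cite{gn}, as in \cite{sgk}. For any random input $X=(X_1,\dots,X_K)$ of finite second moment, let $Y=\sum_jH_jX_j+N$ and
\[
\Phi(X):=2\sum_jI(X_j;Y)-2\lambda I(X;Y)+\frac{a^2}{\rho^2}\|X\|^2 .
\]
We claim that $\Phi(X)\ge\Phi^*$.

Since $I(X;Y)\le\frac M2\log(1+3\|X\|^2/M)$, a minimizing sequence has bounded second moments, and so has a weakly convergent subsequence. Along it the densities of $Y$ converge pointwise, are uniformly bounded, and have bounded second moments. Hence $h(Y)$ and $I(X;Y)$ converge \cite{gn}. The other terms of $\Phi$ are weakly lower semicontinuous. So a minimizer $X$ exists. It is centered, since otherwise centering would lower $\Phi$.

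Take an independent copy $(\tilde X,\tilde Y)$, and put $X^\pm:=(X\pm\tilde X)/\sqrt2$ and $Y^\pm:=(Y\pm\tilde Y)/\sqrt2$. The rotated noises are again independent and standard. Therefore
\begin{align*}
2I(X;Y)&=I(X^+;Y^+)+I(X^-;Y^-|Y^+),\\
2I(X_j;Y)&=I(X_j^+,X_j^-;Y^+,Y^-)\ge I(X_j^+;Y^+)+I(X_j^-;Y^-|Y^+).
\end{align*}
So $2\Phi(X)$ is at least $\Phi(X^+)$ plus the average of $\Phi$ over the conditional laws of $X^-$ given $Y^+$. It follows that $X^+$ is also a minimizer. Iterating, and using the central limit theorem and lower semicontinuity, we obtain a centered Gaussian minimizer. Lemma \ref{lem:step} with $W_j=X_j$ proves the claim.

Now take any code with independent messages $W_j$. Since $u_{j,t}$ is a function of $(W_j,y^{t-1})$,
\[
I(W_j;y_t|y^{t-1})\ge I(u_{j,t};y_t|y^{t-1}),\qquad I(W;y_t|y^{t-1})=I(u_t;y_t|y^{t-1}),
\]
where $u_t$ collects all the inputs. Apply the claim to the conditional law of $u_t$ given $y^{t-1}$, average, and sum over $t$. Using $\sum_jI(W_j;y^T)\le I(W;y^T)$ and the power constraint,
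\[
2(1-\lambda)I(W;y^T)+3nMq/\rho^2\ge n\Phi^* .
\]
As $\lambda>1$, this says $I(W;y^T)\le nC^*$. Fano's inequality gives $\Cfb\le C^*$. \epf

\section{Proof of Theorem \ref{thm:twenty}}\label{app:twenty}

The following operation forces the unitary of one user to commute with prescribed matrices. Let a user of a frame have gain matrix $H_1$. Let $C_1,C_2,C_3$ be real matrices with $m_1$ rows and $\sum_kC_kC_k'=I$. Complete $C:=[C_1\ C_2\ C_3]$ to an orthogonal matrix by adding rows $S=[S_1\ S_2\ S_3]$. Add one receive antenna for each row of $S$, and replace the user by five users with gain matrices
\[
\begin{pmatrix}H_1C_k\\S_k\end{pmatrix}\ (k=1,2,3),\qquad\begin{pmatrix}0\\I\end{pmatrix},\qquad\begin{pmatrix}0\\I\end{pmatrix}.
\]
The result is again a frame. If $C$ is rational, a rational $S$ is obtained by Householder reflections.

\begin{lemma}\label{lem:split}
i) A balancing of the new frame yields a balancing of the old one in which the unitary of the replaced user commutes with every $C_kC_k'$.

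ii) A coloring of the old frame with this commutation property yields a coloring of the new one.

In both cases the other users keep their unitaries.
\end{lemma}

\pf i) Let $\Theta=\diag(\Theta_1,\Theta_2,\Theta_3)$ collect the unitaries of the first three new users. The off-diagonal blocks of (\ref{eq:bal}), together with $H_1'H_1=I$, give $C\Theta S'=0=S\Theta C'$. So $\Theta$ commutes with the projection $C'C$. Hence $U:=C\Theta C'$ is unitary, $UC_k=C_k\Theta_k$ and $C_k'U=\Theta_kC_k'$. It follows that $U$ commutes with $C_kC_k'$. The upper left block of (\ref{eq:bal}) is the balancing equation of the old frame.

ii) Let $U$ be the unitary of the old user. Write $C_k=(C_kC_k')^{1/2}V_k$, where $V_k$ is the partial isometry of the polar decomposition, and put
\[
\Theta_k:=V_k'UV_k+I-V_k'V_k .
\]
The projection $V_kV_k'$ commutes with $U$. So $\Theta_k$ is unitary, $\Theta_k^3=I$ and $C_k\Theta_k=UC_k$. Thus $C\Theta=UC$ and $C\Theta^*=U^*C$, which give $C\Theta C'=U$ and $C\Theta S'=0=S\Theta C'$. Then $S\Theta S'$ is a unitary with cube $I$. Give its multiples by $\omega$ and $\omega^2$ to the last two users. \epf

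Take the $M_0$ cell antennas and the occurrence vectors of Section \ref{sub:channel}, without fillers. Regard each $\Psi_i$ as having the two basis vectors of its cell. Divide the symbols into four classes. For $i\in\mathbb Z_3$, class $i$ contains $R_{i+1}$ and all the $F_i^E$. The fourth class contains all the $Z$, $Z_i$ and $\Psi_i$. Inspection of (\ref{c1})--(\ref{c4}) shows that the vectors in each class are orthonormal. Using them as columns gives a frame with four users.

For each class choose rational positive definite matrices $C_1,C_2$ with $C_1^2+C_2^2\prec I$, as follows. The matrix $C_1$ is diagonal, and its entries are distinct except that the two coordinates of each $\Psi_i$ share one value. The matrix $C_2$ has constant diagonal, and its nonzero off-diagonal entries, all equal, link the occurrences of the same scalar symbol.

A unitary commutes with $C_1^2$ and $C_2^2$ exactly when it commutes with $C_1$ and $C_2$. This happens exactly when it is block diagonal, with one block for each occurrence, and has equal blocks at all occurrences of a symbol. By rational diagonalization and the four-square theorem, we can compute a rational $C_3$ with $C_3C_3'=I-C_1^2-C_2^2$. Apply the operation above to each of the four users. This gives a rational frame $H$ with $20$ users.

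If the machine halts, Lemmas \ref{lem:algebra} i) and \ref{lem:split} ii) give a coloring of $H$. Then $\Clin=C^*$ for all $P$.

If it does not halt, then $b(H)>0$. Otherwise $H$ would have a balancing in a tracial ultraproduct of matrix algebras, and Lemma \ref{lem:split} i) would give an exact solution of all the cells there. Unitaries in the ultraproduct are represented by sequences of unitary matrices. We would thus get assignments of arbitrarily small total defect, contrary to Lemma \ref{lem:robust}. By Proposition \ref{prop:nec}, therefore, $\Clin<C^*$ for all sufficiently large $P$.

Suppose now that an algorithm approximates $\Clin$ to within $c$ on all rational frames with $20$ users. The frame $(H_j\otimes I_\ell)_j$ also has $20$ users, and its linear-feedback sum capacity is $\ell\Clin$. Indeed, one can run $\ell$ independent copies of a code on it, and conversely a code of length $n$ for it is a code of length $n\ell$ for $H$. So we can compute $\Clin$ to any accuracy.

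Search over all integers $P\ge1$ and all accuracies for an approximation that certifies $\Clin<C^*$. This search stops exactly when the machine does not halt. Running it alongside the machine would decide the halting problem. \epf

\end{document}
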